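# Exact Non-Thermal Aging of Supercooled Liquids in Driven Optical Cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recent simulations found that switching on a cavity makes a small, globally thermostatted supercooled liquid structurally colder than its bath for a few nanoseconds. We show that this effect vanishes with system size at fixed Rabi splitting, and we construct one that does not. A fixed pulse sequence, applied through the cavity to the molecular vibrations, changes the inertia and friction of the slow motion and leaves its forces and thermal noise intact. In the limit of fast vibrations, we prove that the liquid then follows the trajectories of a thermal quench to any chosen temperature, for any chosen duration, with an error per molecule that is uniform in system size. The baths are local, their temperature never changes, and no feedback is used. For spherical molecules with two vibrational bands, the material time can be prescribed independently of the structural temperature, so that aging can also be accelerated.

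---

A liquid that is cooled quickly needs a long time to find the structures appropriate to its new temperature. Its slow approach to them, physical aging, governs the properties of most glasses [1]. Two quantities describe this approach: a fictive temperature, which measures how cold the structure is, and a material time, which measures how far relaxation has progressed [2]. In a thermal protocol, the bath controls both.

Hasyim, Damiani and Hoffmann recently proposed light as a second control [3]. In their simulations of 250 diatomic molecules at 100 K, suddenly coupling the liquid to a cavity lowers the structural fictive temperature to about 70 K, and the effect fades within about 2.5 ns. Their feedback protocol, C²F, reaches 32 K by lowering the bath temperature along with the structure. They relate the dynamics to thermal aging through an empirical data collapse. Their thermostat [4] regulates the total kinetic energy, so it responds to hot vibrations by slowing all other motion. It has remained open whether light can hold a large liquid in a colder structural state when every molecule has its own warm bath.

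Here we prove that it can. We construct an open-loop field under which the slow coordinates obey an ordinary Langevin equation at a lower temperature. The field does not depend on the intermolecular potential, and the equivalence holds for whole trajectories. It becomes exact when the vibrations are fast compared with all structural motion.

Several ingredients have precedents. Optical inertia and cold damping are known for a single linear mechanical mode [5,6], and red-detuned light has cooled dense gases [7]. Driving can make quantum systems colder than a weakly coupled bath [8,9] and can suppress kinetic energy on a lattice [10]. Closed loops of an auxiliary oscillator underlie trapped-ion gates [11], and rescaling mass is a known formal way to rescale time [12]. High-frequency expansions for Langevin equations are developed in Ref. [13]. Our contribution is a sequence that produces isotropic inertia and friction of arbitrary strength, with no optical potential, in a nonlinear interacting liquid, together with a proof that is uniform in its size.

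## Supercooled Liquid in a Driven Cavity

We use classical cavity molecular dynamics [3,14], add an external drive on the cavity modes, and set $k_\mathrm B=1$. There are $N$ molecules with coordinates $X_i$ and intermolecular potential $V$. The light–matter coupling is $\lambda\neq0$. Each molecule and each cavity mode has an independent Langevin bath at the fixed temperature $T$. We treat two liquids.

The *polar liquid* consists of the flexible diatomic molecules of Ref. [3], coupled to three uniform, orthogonally polarized modes. Translation, rotation and vibration are damped at rates $\gamma_\mathrm t\ge0$, $\gamma>0$ and $\kappa>0$. For $\gamma_\mathrm t=0$, the bath acts through the molecular dipole and conserves momentum. The light will control the rotations.

The *spherical liquid* consists of point particles of mass $M$, as in the Kob–Andersen model [15], with friction $\gamma>0$ on every coordinate. Each particle carries one or more triply degenerate dipole-active bands $\nu$, with frequencies $\omega_\nu$ and damping rates $\kappa_\nu>0$. The bands couple to standing waves along the three axes. The light will control the translations.

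We take the $\omega_\nu$ and the cavity frequency $\omega_\mathrm c$ to be fixed, distinct, positive multiples of one large scale $\omega$. For results uniform in $N$, we assume that the forces $F_i=-\partial V/\partial X_i$ satisfy

$$
|F_i|\le K,\qquad \sum_i|F_i(X')-F_i(X)|\le K\min(1,|X_j'-X_j|) \tag{1}
$$

whenever $X$ and $X'$ differ only in molecule $j$. This is a finite-coordination condition for short-ranged forces that are capped at core overlap and at very high local density. At fixed $N$, the uncapped Lennard-Jones and Coulomb forces of Ref. [3] are also covered (Methods).

## Light-Induced Structural Cooling

We first show why switching on the coupling cannot cool a large sample.

**Proposition.** *Start in equilibrium at $\lambda=0$ and switch on $\lambda$, without a drive. Use any Markovian thermostat, local or global, that preserves the Gibbs distribution. Suppose that $\operatorname{Var}V\le v_0N$ in the equilibrium ensembles reweighted by $e^{-\xi V}$, for $0\le\xi\le\xi_0$. Let $\mathcal D=\lambda^2\sum_\alpha\langle\mu_\alpha^2\rangle_0/2T$, where $\mu_\alpha$ is the total dipole coupled to mode $\alpha$. If $N\ge2\mathcal D/(v_0\xi_0^2)$, then at all times*

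$$
\frac{\langle V\rangle_0-\langle V\rangle_t}{N}\le\sqrt{\frac{2v_0\mathcal D}{N}} . \tag{2}
$$

At fixed Rabi splitting, $\lambda^2N$ is constant. A liquid with ordinary dipole fluctuations has $\langle\mu_\alpha^2\rangle_0=O(N)$, so $\mathcal D$ is bounded and the cooling vanishes as $N\to\infty$. Similar size dependence has been seen for other cavity effects [16]. There is no conflict with Ref. [3], whose largest coupling gives $\mathcal D$ of order $10^3$ if the dipoles are taken as uncorrelated.

To obtain an extensive effect, we let each molecule use its own vibration. We send a train of pulses of length $\delta$, whose envelope traces closed loops in the complex plane at frequency $\Delta$. Equations (11)–(13) give the field explicitly. Its strength on band $\nu$ is set by a real number $c_\nu(t)$, whose sign selects the direction of the loops.

The sequence has three features. Each pulse has a fixed phase and polarization, so the vibration couples to the molecule's velocity and creates no optical potential. Pulses come in pairs a quarter cycle apart in phase, which reduces their nonlinear back-action to a frequency shift that is the same for all molecules. Finally, the loops make the vibration respond in proportion to the velocity and cancel a fraction $c_\nu$ of it.

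Define

$$
\theta=1-\sum_\nu c_\nu,\qquad \Gamma=\gamma+\sum_\nu c_\nu(\kappa_\nu-\gamma). \tag{3}
$$

The effective dynamics of the spherical liquid are

$$
\dot{\mathbf r}_i=\theta\,\frac{\mathbf P_i}{M},\qquad
d\mathbf P_i=(\mathbf F_i-\Gamma\mathbf P_i)\,dt+\sqrt{2\gamma MT}\,d\mathbf W_i . \tag{4}
$$

For a polar molecule with axis $\mathbf n$, moment of inertia $I$ and intermolecular torque $\mathbf n\times\mathbf f$, they are

$$
\dot{\mathbf n}=\theta\,\frac{\mathbf J\times\mathbf n}{I},\qquad
d\mathbf J=(\mathbf n\times\mathbf f-\Gamma\mathbf J)\,dt+\sqrt{2\gamma IT}\;\mathbf n\times d\mathbf W , \tag{5}
$$

with the translational equations unchanged. In both cases, $V$ is evaluated at zero vibrational displacement.

**Theorem.** *Fix a duration $t_*$, a tolerance $\varepsilon>0$, a constant $K$, and continuous functions $c_\nu(t)$ on $[0,t_*]$. There exist $\Delta$, $\delta$ and $\omega_0$ with the following property. Let $\omega\ge\omega_0$, let $N$ be arbitrary with $\lambda^2N\le K$, and let $V$ satisfy Eq. (1). Suppose that initially each molecule has mean kinetic plus vibrational energy at most $K$, and each cavity mode has mean energy at most $K$. Then the driven trajectory $X$ and the effective trajectory $\bar X$ with the same initial slow coordinates and momenta can be realized together so that*

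$$
\frac1N\sum_{i=1}^N\Big\langle\,\sup_{t\le t_*}\min\big(1,|X_i(t)-\bar X_i(t)|\big)\Big\rangle\le\varepsilon . \tag{6}
$$

*The same bound holds for the slow momenta, sampled between pulses.*

The proof is given in Methods. It includes the reaction of the molecules on the cavity field and assumes nothing about ergodicity or equilibration.

*Fictive temperatures.* The light changes mobility and friction but leaves the noise as it was. The fluctuation–dissipation relation therefore holds at a new temperature.

**Corollary 1.** *Take the spherical liquid, or the polar liquid with $\gamma_\mathrm t=0$, and drive one band with constant $0\le c<1$. The effective dynamics are those of a cavity-free liquid, with the driven inertia divided by $1-c$, in a bath at*

$$
T_\mathrm s=\frac{(1-c)\gamma}{(1-c)\gamma+c\kappa}\,T . \tag{7}
$$

*They preserve the Gibbs state with configurational weight $e^{-V/T_\mathrm s}$. Every $T_\mathrm s\in(0,T]$ is attained.*

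Indeed, the noise strength in Eq. (5) is $2\gamma IT=2\Gamma(I/\theta)T_\mathrm s$, and likewise in Eq. (4).

For $\kappa=\gamma$, Eq. (7) reduces to $T_\mathrm s=(1-c)T$. The stationary driven momenta are then Maxwellian at $T$ between pulses, while all configurational correlations are those of equilibrium at $T_\mathrm s$. The choice $c=0.3$ sets a target of 70 K in a 100 K bath, and $c\approx0.89$ sets a target near 32 K in a bath that stays at 300 K. The structure ages toward the target as the equivalent thermal liquid does. For the polar liquid with $\gamma_\mathrm t>0$, the theorem still applies, but translations see $T$ and rotations see $T_\mathrm s$, so we do not claim a Gibbs state.

## From Structural Cooling to a Programmable Material Time

Time reparameterization is usually an emergent and approximate property of slow dynamics [17], and Ref. [3] tests it by fitting a material time to correlation functions. For Eq. (4) it is an identity, and the material time can be chosen in advance.

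**Corollary 2.** *Take the spherical liquid with two bands and $\kappa_1\ne\kappa_2$. Prescribe any continuous $T_\mathrm s(t)>0$ and any twice continuously differentiable $h(t)$ with $h(0)=0$, $\dot h(0)=1$ and $\dot h>0$. There are $c_1(t)$ and $c_2(t)$ for which*

$$
\bar X(t)=X^{\mathrm{th}}\big(h(t)\big). \tag{8}
$$

*Here $X^{\mathrm{th}}$ is the cavity-free liquid with the same masses, potential and initial state, in a Langevin bath with temperature $T_\mathrm s$ and friction $\gamma_*=\gamma\dot h\,T/T_\mathrm s$.*

To prove this, solve Eq. (3) for $c_1$ and $c_2$ with $\theta=\dot h^2$ and $\Gamma=\gamma_*\dot h+\ddot h/\dot h$. The solution exists because $\kappa_1\ne\kappa_2$. With $\tilde{\mathbf P}=\dot h\mathbf P$, Eq. (4) becomes

$$
d\mathbf r=\frac{\tilde{\mathbf P}}M\,dh,\qquad
d\tilde{\mathbf P}=(\mathbf F-\gamma_*\tilde{\mathbf P})\,dh+\sqrt{2\gamma_*MT_\mathrm s}\,d\tilde{\mathbf W},
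$$

where $d\tilde{\mathbf W}=\dot h^{1/2}d\mathbf W$ is a standard Wiener increment in the time $h$.

*Correspondence to thermal aging.* By Eq. (6), the driven self-intermediate scattering function between times $t_\mathrm w$ and $t_\mathrm w+t$ equals the thermal one between $h(t_\mathrm w)$ and $h(t_\mathrm w+t)$, up to $O(\varepsilon)$. No fit is involved. Descriptions such as the Tool–Narayanaswamy model therefore apply to the driven liquid to the same extent as to the thermal one.

*Accelerated aging.* Take $\kappa_2=\gamma$, $\kappa_1=\kappa\gg\gamma$, $c_1=1$ and $c_2=-\theta(t)$, so that $\Gamma=\kappa$. A constant $T_\mathrm s$ then requires $\dot\theta=2\theta(\kappa-\gamma\theta T/T_\mathrm s)$ with $\theta(0)=1$. This logistic ramp saturates at

$$
\dot h=\sqrt{\frac{\kappa T_\mathrm s}{\gamma T}},\qquad \gamma_*=\frac{\kappa}{\dot h}. \tag{9}
$$

For $\kappa/\gamma=10^4$ and $T_\mathrm s=0.7\,T$, the liquid passes through a thermal quench about 84 times faster than real time. As $\gamma\to0$ at fixed $\kappa$, the speed-up grows without bound while $\gamma_*\to0$, so the gain is not offset by overdamping.

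## Implications and Outlook

Within classical cavity molecular dynamics, light can hold a liquid of any size at any lower structural temperature for any prescribed time. Neither a global thermostat nor a colder bath is needed. With two vibrational bands, the fictive-temperature target and the material clock become separate controls.

These results are asymptotic. They require $\Delta$, $1/\delta$ and $\omega$ to be successively larger, and the proof gives no practical thresholds. In particular, we do not claim that the 1560 cm⁻¹ vibration of Ref. [3] is fast enough. Our setting also differs from theirs in using an external drive, more modes, and a cavity detuned from the vibrations.

Two physical requirements will matter in applications. First, the vibrational amplitude must remain small. It scales as $\sqrt{|c|\Delta/\omega}$ times the bond length for rotations, and with the optical wavelength in place of the bond length for translations, which are therefore far more demanding. Weak thermal contact helps, since Eq. (7) gives $c\approx(\gamma/\kappa)(T/T_\mathrm s-1)$ when this number is small. Second, the vibrations must release their energy to an external bath, as they do in the model. Finding materials that meet both requirements is the natural next step.

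## Methods

*The light–matter Hamiltonian.* We take

$$
H=H_\mathrm M+\sum_\alpha\Big[\tfrac12p_\alpha^2+\tfrac12(\omega_\mathrm cq_\alpha+\lambda\mu_\alpha)^2-\mathcal F_\alpha(t)q_\alpha\Big],\qquad
\mu_\alpha=z\sum_i\mathbf d_i\cdot\mathbf u_\alpha(\mathbf r_i).
$$

Here $H_\mathrm M$ contains the kinetic energy, $V$, and harmonic vibrations of mass $m$ and charge $z$. The field amplitude in mode $\alpha$ is $E_\alpha=-\lambda(\omega_\mathrm cq_\alpha+\lambda\mu_\alpha)$, and $p_\alpha$ is damped at rate $\gamma_\mathrm c$.

For the polar liquid, $\mathbf d=(R+x)\mathbf n$ and $\mathbf u_\alpha=\mathbf e_\alpha$. The model may be smoothed near $\mathbf d=0$. For the spherical liquid, $\mathbf d=\sum_\nu\mathbf x_\nu$. Its six modes are $\mathbf e_{\beta+1}\cos kr_\beta$ and $\mathbf e_{\beta+1}\sin kr_\beta$, with cyclic Cartesian indices and a fixed wave number $k$.

*Equations of motion and baths.* Both liquids consist of rotors that obey

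$$
\begin{aligned}
\dot{\mathbf n}&=\mathbf L\times\mathbf n/(I\rho^2),\\
d\mathbf L&=\big[\rho\,\mathbf n\times\mathbf f+z\,\mathbf y\times\mathbf E-\gamma\mathbf L\big]dt+\rho\sigma\,\mathbf n\times d\mathbf W,\\
m\ddot x_\nu&=-m\omega_\nu^2x_\nu-m\kappa_\nu\dot x_\nu+z\,\mathbf n\cdot\mathbf E+f_\nu+\sqrt{2m\kappa_\nu T}\,\dot W_\nu ,
\end{aligned} \tag{10}
$$

where $\sigma^2=2\gamma IT$ and $\mathbf y=(R_0+\sum_\nu x_\nu)\mathbf n$. The vectors $\mathbf n$, $\mathbf f$, $\mathbf E$ and $\mathbf W$ lie in $\mathbb R^\ell\subseteq\mathbb R^3$.

A polar molecule has one band, with $\ell=3$, $I=mR^2$, $R_0=R$, $\rho=1+x/R$ and $\mathbf f=-R\,\partial V/\partial\mathbf d$. The force $f_1$ is $-\partial V/\partial x$ plus the centrifugal force $|\mathbf L|^2/(IR\rho^3)$. The center of mass does not feel the uniform field.

In the spherical liquid, each coordinate $r_\beta$ is a planar rotor with $\ell=2$, $\rho=1$, $R_0=0$ and

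$$
\mathbf n=(\cos kr_\beta,\sin kr_\beta,0),\quad I=M/k^2,\quad \mathbf L=(P_\beta/k)\,\mathbf e_3,\quad \mathbf f=(F_\beta/k)\,\mathbf e_3\times\mathbf n .
$$

Its $x_\nu$ is component $\beta+1$ of $\mathbf x_\nu$, with $f_\nu=-\partial V/\partial x_\nu$, and $\mathbf E$ collects the cosine and sine amplitudes. Equation (5) then reduces to Eq. (4).

*Proof of the Proposition.* A shift of $q_\alpha$ shows that the partition function and the molecular Gibbs distribution are independent of $\lambda$ [14]. The initial relative entropy to the coupled Gibbs state is therefore $\langle H_\lambda-H_0\rangle_0/T=\mathcal D$. It cannot increase under dynamics that preserve that state. The Gibbs variational inequality and the variance bound give

$$
\xi\big(\langle V\rangle_0-\langle V\rangle_t\big)\le\mathcal D+\ln\big\langle e^{-\xi(V-\langle V\rangle_0)}\big\rangle_0\le\mathcal D+\tfrac12\xi^2v_0N .
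$$

Setting $\xi=\sqrt{2\mathcal D/(v_0N)}$ proves Eq. (2). ∎

*The pulse sequence.* Number the channels $(\nu,\alpha)$, with $\alpha=1,\dots,\ell$, by $j=1,\dots,Q/2$. Fix a smooth real $\chi$ supported inside $(0,1)$ with $\int\chi=1$, and let $\chi_2=\int\chi^2$.

During loop $l$, defined by $2\pi l\le\Delta t<2\pi(l+1)$, freeze $c_\nu$ at its value at the start of the loop and let $s_\nu=\pm1$ be its sign. Define

$$
C_{\nu\alpha}=\sqrt{\frac{I|c_\nu|}{2}}\;e^{2\pi ijl/(Q+1)}\,e^{is_\nu\Delta t},\qquad
\bar{\mathbf A}_\nu=\sqrt\Delta\;e^{-i\varphi_\nu}\,\mathbf C_\nu , \tag{11}
$$

where $\varphi_\nu(0)=0$, $\dot\varphi_\nu=(\ell-1)S_\nu/I$ and $S_\nu=Q\chi_2\Delta I|c_\nu|/2$.

Divide time into slots of length $\delta$. In each cycle of $Q$ slots, give two slots to each channel, one for each sign below. In a slot that starts at $t_0$ and belongs to $(\nu,\alpha)$, set

$$
A_{\nu\alpha}(t)=\frac Q2\,(1\pm i)\,\bar A_{\nu\alpha}(t_0)\,\chi\Big(\frac{t-t_0}{\delta}\Big), \tag{12}
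$$

and set all other channels to zero. The intended field is

$$
z\mathbf E_0=\sum_\nu2\sqrt{2m\omega_\nu}\;\mathrm{Re}\big(\mathbf g_\nu e^{-i\omega_\nu t}\big),\qquad
\mathbf g_\nu=\dot{\mathbf A}_\nu+\tfrac12\kappa_\nu\mathbf A_\nu . \tag{13}
$$

In an empty cavity, it is produced by $\mathcal F=-(\ddot E_0+\gamma_\mathrm c\dot E_0+\omega_\mathrm c^2E_0)/(\lambda\omega_\mathrm c)$. For a mixture of species with distinct frequencies, add one such field per species. The extra carriers contribute only oscillating terms in Step 1 below.

We first analyze one rotor and treat its intermolecular forces and the stray field $\mathbf E_\mathrm s=\mathbf E-\mathbf E_0$ as inputs. We call the inputs *admissible* if they are nonanticipating, the forces are bounded as in Eq. (1), and

$$
|\mathbf E_\mathrm s|\le\eta\sqrt\omega,\qquad\Big|\int_0^t\mathbf E_\mathrm s\,dt'\Big|\le\eta \tag{14}
$$

for a given $\eta\le1$. All single-rotor estimates will be uniform over admissible inputs.

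*Averaging lemma.* We use an elementary form of the averaging principle [18]. For deterministic functions, write $\psi\rightharpoonup\bar\psi$ if $\int_0^t(\psi-\bar\psi)\to0$ uniformly on $[0,t_*]$.

Let $Z$ solve an Itô equation whose coefficients are Lipschitz on bounded sets, uniformly in time and in the inputs. Let $Z'$ solve the same equation with finitely many extra terms of two types:

1. drift or noise coefficients that tend uniformly to zero;
2. drifts $\psi(t)U_t$, where $\psi\rightharpoonup0$ and the Itô process $U$ is uniformly bounded together with its drift and noise coefficients.

Suppose that this holds up to a stopping time $\tau\le t_*$, before which both processes lie in a fixed ball, and that $Z'(0)-Z(0)\to0$ in probability. Then $\sup_{t\le\tau}|Z'-Z|\to0$ in probability, uniformly in the inputs.

To prove this, put $\Psi(t)=\int_0^t\psi$ and write $\int_0^t\psi U\,dt'=\Psi(t)U_t-\int_0^t\Psi\,dU$. By Doob's inequality, the supremum of this expression has mean square $O(\sup|\Psi|^2)$. The integrals of type 1 terms also vanish in mean square. Doob's and Gronwall's inequalities, applied to $Z'-Z$, finish the proof. ∎

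When we apply the lemma, we stop $Z$ at some radius and $Z'$ at a larger one. The probability that $Z'$ is stopped first then tends to zero.

*Step 1: the optical carrier.* Fix $\Delta$ and $\delta$, and let $\omega\to\infty$ and $\eta\to0$. Define

$$
a_\nu=\sqrt{\frac{m}{2\omega_\nu}}\,(\omega_\nu x_\nu+i\dot x_\nu)\,e^{i\omega_\nu t},\qquad
\hat{\mathbf L}=\mathbf L-zR_0\,\mathbf n\times\int_0^t\mathbf E\,dt' .
$$

Since $\mathbf g_\nu$ is smooth, $\int_0^t\mathbf E=O(\omega^{-1/2}+\eta)$. On bounded sets of $(\hat{\mathbf L},a)$, we have $x_\nu=O(\omega^{-1/2})$, so $\rho\to1$.

The permanent-dipole torque cancels from $d\hat{\mathbf L}$ and leaves $-zR_0\,\dot{\mathbf n}\times\int\mathbf E$. The stray field otherwise enters only through $x_\nu\mathbf E_\mathrm s$ and $\mathbf E_\mathrm s/\sqrt\omega$, which are $O(\eta)$. The force $f_\nu$ and the vibrational noise enter $da_\nu$ with a factor $\omega^{-1/2}$. All these terms are of type 1. Terms that oscillate at $\omega_\nu+\omega_{\nu'}$, or at $\omega_\nu-\omega_{\nu'}\neq0$, are of type 2. The limit is

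$$
\begin{aligned}
\dot{\mathbf n}&=\mathbf L\times\mathbf n/I,\qquad
\dot a_\nu=-\tfrac12\kappa_\nu a_\nu+i\,\mathbf g_\nu\cdot\mathbf n,\qquad a_\nu(0)=0,\\
d\mathbf L&=\Big[\mathbf n\times\mathbf f+\sum_\nu\mathbf n\times2\,\mathrm{Re}(\mathbf g_\nu^*a_\nu)-\gamma\mathbf L\Big]dt+\sigma\,\mathbf n\times d\mathbf W .
\end{aligned} \tag{15}
$$

*Step 2: the pulses.* In Eq. (15), make the exact change of variables

$$
b_\nu=a_\nu-i\mathbf A_\nu\cdot\mathbf n,\quad
\mathbf w_\nu=2\,\mathrm{Re}(\mathbf A_\nu^*b_\nu),\quad
\mathbf w=\sum_\nu\mathbf w_\nu,\quad
\mathbf J=\mathbf L-\mathbf n\times\mathbf w .
$$

Between pulses, $\mathbf J=\mathbf L$. The definition of $\mathbf g_\nu$ gives $\dot b_\nu=-\kappa_\nu b_\nu/2-i\mathbf A_\nu\cdot\dot{\mathbf n}$. Each pulse has a fixed phase and polarization, so $\mathbf g_\nu^*\otimes\mathbf A_\nu$ and $\mathbf A_\nu^*\otimes\mathbf A_\nu$ are real. Hence

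$$
2\,\mathrm{Re}(\mathbf g_\nu^*a_\nu)=2\,\mathrm{Re}(\dot{\mathbf A}_\nu^*b_\nu)+\tfrac12\kappa_\nu\mathbf w_\nu=\dot{\mathbf w}_\nu+\kappa_\nu\mathbf w_\nu .
$$

With $\mathbf v=\mathbf J\times\mathbf n/I$ and $\mathbf w_\perp=\mathbf w-(\mathbf n\cdot\mathbf w)\mathbf n$, we obtain

$$
\dot{\mathbf n}=\mathbf v+\frac{\mathbf w_\perp}I,\qquad
d\mathbf J=\Big[\mathbf n\times\mathbf f-\gamma\mathbf J+\sum_\nu(\kappa_\nu-\gamma)\,\mathbf n\times\mathbf w_\nu-\dot{\mathbf n}\times\mathbf w\Big]dt+\sigma\,\mathbf n\times d\mathbf W .
$$

No derivative of $\mathbf A$ remains, so the coefficients stay bounded as $\delta\to0$ at fixed $\Delta$. Different channels never overlap, and $(1+i)^2+(1-i)^2=0$. Therefore

$$
\mathbf A_\nu\rightharpoonup\bar{\mathbf A}_\nu,\qquad
\mathbf A_\nu\otimes\mathbf A_{\nu'}\rightharpoonup0,\qquad
\mathbf A_\nu\otimes\mathbf A_{\nu'}^*\rightharpoonup\delta_{\nu\nu'}S_\nu\mathbb 1_\ell .
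$$

Two terms are quadratic in $\mathbf A$. The term $\mathbf w_\perp\times\mathbf w=-(\mathbf n\cdot\mathbf w)\,\mathbf n\times\mathbf w$ averages to zero, because the average of $\mathbf w\otimes\mathbf w$ is isotropic. The term $\mathbf A_\nu\cdot\mathbf w_\perp/I$ averages to $(\ell-1)S_\nu b_\nu/I=\dot\varphi_\nu b_\nu$. Writing $\bar{\mathbf w}_\nu=2\,\mathrm{Re}(\bar{\mathbf A}_\nu^*b_\nu)$, the lemma gives the limit

$$
\begin{aligned}
\dot{\mathbf n}&=\mathbf v+\bar{\mathbf w}_\perp/I,\qquad
\dot b_\nu=-\big(\tfrac12\kappa_\nu+i\dot\varphi_\nu\big)b_\nu-i\bar{\mathbf A}_\nu\cdot\mathbf v,\\
d\mathbf J&=\Big[\mathbf n\times\mathbf f-\gamma\mathbf J+\sum_\nu(\kappa_\nu-\gamma)\,\mathbf n\times\bar{\mathbf w}_\nu-\mathbf v\times\bar{\mathbf w}\Big]dt+\sigma\,\mathbf n\times d\mathbf W .
\end{aligned} \tag{16}
$$

*Step 3: the loops.* Let $\mathbf D_\nu=s_\nu(1-e^{-is_\nu\Delta t})\,\mathbf C_\nu$. This function vanishes at the ends of each loop. It is therefore continuous, and it satisfies $\dot{\mathbf D}_\nu=i\Delta\mathbf C_\nu$. Put $\zeta_\nu=\sqrt\Delta\,e^{i\varphi_\nu}b_\nu+\mathbf D_\nu\cdot\mathbf v$. Equation (16) gives exactly

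$$
\bar{\mathbf w}_\nu=2\,\mathrm{Re}\big[\mathbf C_\nu^*(\zeta_\nu-\mathbf D_\nu\cdot\mathbf v)\big],\qquad
d\zeta_\nu=-\tfrac12\kappa_\nu(\zeta_\nu-\mathbf D_\nu\cdot\mathbf v)\,dt+\mathbf D_\nu\cdot d\mathbf v ,
$$

with $\zeta_\nu(0)=0$. On bounded sets, the equations for $(\mathbf n,\mathbf J,\zeta)$ have coefficients bounded uniformly in $\Delta$. While $\mathbf J$ lies in a fixed ball, the drift of $\zeta$ is affine in $\zeta$ and its noise coefficient is bounded. Thus $\langle\sup|\zeta|^2\rangle$ is bounded uniformly in $\Delta$, and stopping $\zeta$ at a large radius costs an arbitrarily small probability.

Now let $\Delta\to\infty$. Integrating over each loop and summing the roots of unity in Eq. (11) over $Q+1$ consecutive loops gives

$$
C_{\nu\alpha}\rightharpoonup0,\qquad C^*_{\nu\alpha}D_{\nu\alpha'}\rightharpoonup\tfrac12Ic_\nu(t)\,\delta_{\alpha\alpha'} .
$$

The equations for $\mathbf n$ and $\mathbf J$ are linear in $\bar{\mathbf w}_\nu$. Up to terms of type 2, we may therefore replace $\bar{\mathbf w}_\nu$ by $-Ic_\nu\mathbf v$. Since $I\,\mathbf n\times\mathbf v=\mathbf J$ and $\mathbf v\times\mathbf v=0$, the result is Eq. (5), with the coefficients of Eq. (3).

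To combine the steps, choose the parameters in reverse order. The solution of Eq. (5) has bounded $\langle\sup|\mathbf J|^2\rangle$, so it stays in a large ball with high probability. Choose $\Delta$ by Step 3. The solution of Eq. (16) then stays in a fixed ball with high probability, and we choose $\delta$ by Step 2. The same then holds for Eq. (15), and we choose $\eta$ and $\omega_0$ by Step 1.

It follows that, for any $\varepsilon_1>0$, the rotor stays within $\varepsilon_1$ of the solution of Eq. (5) with the same $\mathbf f(t)$ and $\mathbf W$, with probability at least $1-\varepsilon_1$. This covers $x_\nu$, the momenta between pulses and, by continuity of paths, the unwrapped angle of a planar rotor.

*Cavity back-action.* We now show that Eq. (14) holds with probability tending to one as $\omega\to\infty$, at fixed $\Delta$, $\delta$ and $\eta$. Modify the system by removing the stray field from the molecular equations once either bound is reached. All inputs are then admissible. Until that time, the linear cavity equations give

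$$
E_{\mathrm s,\alpha}(t)=E_{\mathrm{th},\alpha}(t)-\lambda^2\int_0^tG(t-t')\,\dot\mu_\alpha(t')\,dt' . \tag{17}
$$

Here $\ddot G+\gamma_\mathrm c\dot G+\omega_\mathrm c^2G=0$, with $G(0)=1$ and $\dot G(0)=0$. The field $E_\mathrm{th}$ is that of a free thermal oscillator, for which $\langle\sup|E_\mathrm{th}|\rangle=O(1)$ and $\langle\sup|\int E_\mathrm{th}|\rangle=O(1/\omega)$. It suffices to bound the right side of Eq. (17) in the modified system.

Let $\mathcal E$ be the kinetic plus vibrational energy of one rotor. We have $|\dot{\mathbf y}|=O(\sqrt{\mathcal E}+\mathcal E/\omega)$ and $|\mathbf E|=O(\sqrt\omega)$, and the field supplies power $z\,\dot{\mathbf y}\cdot\mathbf E$. The drift of $\mathcal E$ is therefore at most $O(\omega+\mathcal E)$, and its quadratic variation grows at rate $O(\mathcal E)$. Hence $\langle\sup\mathcal E\rangle=O(\omega)$. Since $\int_0^tG=O(1/\omega)$ and $\lambda^2N\le K$, the time integral of the second term in Eq. (17) has mean supremum $O(\omega^{-1/2})$.

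The energy bound also keeps $a_\nu$ in a large ball with high probability. The same follows for $\hat{\mathbf L}$, whose drift grows at most linearly while $a_\nu$ is bounded. In this ball,

$$
\frac{\dot{\mathbf y}}{\sqrt\omega}=\sum_\nu\sqrt{\frac{2\omega_\nu}{m\omega}}\;\mathrm{Im}\big(a_\nu e^{-i\omega_\nu t}\big)\,\mathbf n+O(\omega^{-1/2}).
$$

The kernel $G$ is a sum of two exponentials with frequencies $\pm\omega_\mathrm c+O(1/\omega)$, and $|\omega_\mathrm c\pm\omega_\nu|$ grows like $\omega$. The integration by parts in the lemma thus gives $\omega^{-1/2}\sup_t|\int_0^tG(t-t')\dot{\mathbf y}\,dt'|\to0$ in probability. The convergence also holds in mean, because $\sup\sqrt{\mathcal E/\omega}$ is bounded in mean square and $\langle\sup\mathcal E\rangle/\omega^{3/2}\to0$.

Summing over rotors with $\lambda^2N\le K$, the right side of Eq. (17) has mean supremum $o(\sqrt\omega)$. By Markov's inequality, the modification is triggered before $t_*$ with probability $o(1)$, uniformly in $N$.

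*From one molecule to the liquid.* Work in the modified system. Let $\tilde X_i$ solve the effective equations with the force history of the driven trajectory $X$, and let $\bar X$ solve them self-consistently. Use the same noise for all three. The single-rotor result gives $\langle\sup\min(1,|X_i-\tilde X_i|^2)\rangle=O(\varepsilon_1)$ for every $i$.

Equation (1) implies

$$
\sum_i|F_i(X)-F_i(X')|^2\le K'\sum_i\min(1,|X_i-X_i'|^2), \tag{18}
$$

with $K'$ independent of $N$. To see this, first move the molecules displaced by more than 1, one at a time, and use both bounds in Eq. (1). For the remaining displacements, use that the Hessian is symmetric with bounded column sums and hence has bounded operator norm.

Let $u(t)$ be the average over molecules of the mean squared supremum, up to time $t$, of the difference between the tilded and barred positions and momenta. Apart from the forces, the only term in the effective equations that is not globally Lipschitz is $\mathbf J\times\mathbf n$. It is controlled by the identity

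$$
(\tilde{\mathbf n}-\bar{\mathbf n})\cdot(\tilde{\mathbf J}\times\tilde{\mathbf n}-\bar{\mathbf J}\times\bar{\mathbf n})=(\tilde{\mathbf n}-\bar{\mathbf n})\cdot\big[(\tilde{\mathbf J}-\bar{\mathbf J})\times\tilde{\mathbf n}\big].
$$

Itô's formula, the Burkholder–Davis–Gundy inequality and Eq. (18) then give $u(t)\le K''\int_0^t(u+\varepsilon_1)\,dt'$. The constant $K''$ is independent of $N$, $\Delta$, $\delta$ and $\omega$, so $u(t_*)=O(\varepsilon_1)$. Choosing $\varepsilon_1$ small, and then $\omega_0$ large enough that the modification is unlikely, proves the theorem. ∎

*Force fields.* An example of Eq. (1) is $V=\sum_i\vartheta(\varrho_i)\sum_{j\neq i}U(X_i,X_j)$. Here $U$ has finite range and is bounded together with its first two derivatives, $\varrho_i=\sum_j\exp[-(1+r_{ij}^2)^{1/2}]$ is a local density, and the smooth cutoff $\vartheta$ falls from 1 to 0 at high density. The centers $i$ that contribute have boundedly many neighbors and bounded number density, so the sums in Eq. (1) converge uniformly in $N$.

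At fixed $N$ in a periodic box, let $V$ be bounded below and smooth except where it diverges to $+\infty$, with bounded initial mean. If $\theta$ is positive and continuously differentiable, Itô's formula bounds the mean supremum of the effective energy. The effective trajectory therefore stays in a compact sublevel set of $V$ with probability arbitrarily close to one. Smoothing $V$ outside a neighborhood of this set and applying the theorem gives Eq. (6) for the singular potential, with thresholds that now depend on $N$ and $V$.
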